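\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumptions}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp rates for positive operators]{Sharp rates in the Katznelson--Tzafriri theorem for positive operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

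\begin{abstract}
This paper establishes optimal rates of convergence for positive linear systems. We show that if $T$ is a positive power-bounded operator on an arbitrary Banach lattice, then $\|T^n(I-T)\|$ either fails to converge to zero or is $O(n^{-1/2})$. On $L^p$-spaces we determine the best possible rate under resolvent growth of order $\alpha\in(1,2]$ on the unit circle. For $1<p<\infty$ it is the Hilbert space rate $n^{-1/\alpha}$, with no logarithmic loss. For $p=1$ and $p=\infty$ it is $(\log n)^{1/\alpha-1/2}n^{-1/\alpha}$, and the power of the logarithm cannot be lowered. We obtain the corresponding results for positive $C_0$-semigroups, and we extend the Borichev--Tomilov theorem to semigroups on $L^p$, $1<p<\infty$, which are dominated by a bounded positive semigroup. The results apply to the \emph{robot rendezvous problem} on networks without spatial invariance.
\end{abstract}

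\maketitle

\section{Introduction}

This paper is concerned with the speed at which positive linear systems approach equilibrium. In discrete time such a system is described by the powers of a positive operator on a Banach lattice, and in continuous time by a positive $C_0$-semigroup. Our motivating example is the infinite system
\begin{equation}\label{eq:network}
\dot x_k(t)=\sum_{j\in\ZZ}a_{kj}\big(x_j(t)-x_k(t)\big),\quad k\in\ZZ,\;t\ge0,
\end{equation}
in which robot $k$ pursues robot $j$ with intensity $a_{kj}\ge0$.

If each robot pursues only its predecessor, with unit intensity, then \eqref{eq:network} is the \emph{robot rendezvous problem} of Feintuch and Francis \cite{FF12}. Paunonen and Seifert \cite{PS17} used the explicit solution of this problem to show that the velocities decay at the optimal rate $t^{-1/2}$ in every space $\ell^p(\ZZ)$. Their estimates for other systems come from resolvent bounds and contain logarithmic factors unless $p=2$. They asked whether such factors are needed and what happens for more complicated couplings; see also \cite{PS20}. We take up these two questions for positive systems, with no assumption of spatial invariance and no restriction on the range of the coupling.

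The underlying abstract problem is most easily stated in discrete time. The Katznelson--Tzafriri theorem \cite{KT86} says that a power-bounded operator $T$ on a Banach space satisfies $\|T^n(I-T)\|\to0$ if and only if $\sigma(T)\cap\TT\subset\{1\}$. Diagonal operators show that the convergence can be arbitrarily slow. If $\|R(e^{i\theta},T)\|=O(|\theta|^{-\alpha})$ as $\theta\to0$ for some $\alpha\ge1$, then
\begin{equation}\label{eq:known}
\|T^n(I-T)\|=O\bigg(\Big(\frac{\log n}{n}\Big)^{1/\alpha}\bigg),\quad n\to\infty,
\end{equation}
by a result of Seifert \cite{Sei16}. The logarithm is needed in general but can be dropped on Hilbert spaces \cite{NS20,Sei16}. The continuous-time theory, which is due to Batty and Duyckaerts \cite{BD08}, Borichev and Tomilov \cite{BT10} and their successors \cite{BCT16,CS16}, has the same form. The geometry of $L^p$-spaces has been used to improve the estimates for unbounded semigroups, but the resulting bounds are weaker than the logarithmic ones when the semigroup is bounded; see \cite{DRV24}.

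Positivity plays no part in these quantified results, although the subject began with the zero-two law of Ornstein and Sucheston \cite{OS70} for positive contractions on $L^1$. That law was extended to $L^p$-spaces in \cite{KT86,Zah86} and to all Banach lattices in \cite{Sch87}, in each case without a rate. The rate $n^{-1/2}$ is classical for proper convex combinations of the identity and a power-bounded operator \cite{Dun08,FW73}, and for Markov operators on $L^1$ it can be obtained by coupling. Sufficient conditions on Hilbert spaces are given in \cite{CL16}. As far as we know, no rate was previously available for general positive operators.

We now describe the results. Let $T$ be positive and power-bounded with $\sigma(T)\cap\TT\subset\{1\}$. In Section~\ref{sec:univ} we prove Theorem~\ref{thm:univ}, which states that on \emph{every} Banach lattice
\begin{equation}\label{eq:univ}
\|T^n(I-T)\|=O\big(n^{-1/2}\big),\quad n\to\infty.
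\end{equation}
No resolvent estimate is assumed. The rate in the robot rendezvous problem is therefore the slowest that a positive system can have. In the next two sections we suppose that $T$ acts on $L^p$ and that its resolvent grows at most like $|\theta|^{-\alpha}$. In view of \eqref{eq:univ} only the range $1\le\alpha\le2$ is of interest. Theorems~\ref{thm:Lp} and~\ref{thm:L1} show that $\|T^n(I-T)\|=O(r_{p,\alpha}(n))$, where
\begin{equation}\label{eq:rate}
r_{p,\alpha}(t)=\begin{cases}
t^{-1/\alpha},&1<p<\infty,\\
(\log t)^{1/\alpha-1/2}\,t^{-1/\alpha},&p=1\text{ or }p=\infty.
\end{cases}
\end{equation}
In the first case the rate is equivalent to the resolvent bound. In Section~\ref{sec:opt} we show that the second rate is attained whenever $1<\alpha<2$. Thus on $L^1$ and $L^\infty$ positivity improves \eqref{eq:known} by exactly the factor $(\log n)^{1/2}$. In Section~\ref{sec:robots} we pass to continuous time and return to \eqref{eq:network}, and in Section~\ref{sec:concl} we state the questions which remain open.

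The main idea behind \eqref{eq:univ} and the second rate in \eqref{eq:rate} is to apply a nonlinear function to an orbit, so as to turn a slow oscillation into a fast one. The new sequence is no longer an orbit, but its failure to be one is controlled by the defect in Jensen's inequality, and these defects telescope. Multiplying the phase of a vector in this way is the device behind the cyclicity theorems of Perron--Frobenius theory \cite{Lot68}. Telescoping variances and entropies are familiar from the study of harmonic functions of Markov chains; see for instance \cite{BDKY15}.

All Banach spaces and Banach lattices are complex. We write $\B(X)$ for the bounded operators on $X$, and $\sigma(T)$, $T'$ and $R(\lambda,T)=(\lambda-T)^{-1}$ for the spectrum, the dual and the resolvent of $T$. The unit circle is denoted by $\TT$. The notation $a\lesssim b$ means that $a\le Cb$ with $C$ independent of the parameters being varied, and $a\asymp b$ means that $a\lesssim b\lesssim a$. An estimate for $\|R(\lambda,T)\|$ includes the assertion that $\lambda\notin\sigma(T)$.

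\section{The universal rate}\label{sec:univ}

We shall refer repeatedly to the following two conditions on an operator $T$ on a Banach lattice $X$.

\begin{ass}
We assume that
\begin{equation}\tag{A1}
T\text{ is positive}\quad\text{and}\quad K=\sup_{n\ge0}\|T^n\|<\infty,
\end{equation}
and that
\begin{equation}\tag{A2}
\sigma(T)\cap\TT\subset\{1\}.
\end{equation}
\end{ass}

The goal of this section is the following theorem.

\begin{thm}\label{thm:univ}
Let $X$ be a Banach lattice and suppose that $T\in\B(X)$ satisfies \textup{(A1)} and \textup{(A2)}. Then
$$\|T^n(I-T)\|=O\big(n^{-1/2}\big),\quad n\to\infty.$$
\end{thm}

\begin{rem}\label{rem:univ}
\begin{enumerate}[(a)]
\item Let $\lambda\in\TT\setminus\sigma(T)$ and $R=R(\lambda,T)$. Since $\|T^nR-\lambda^nR\|\le nK$ and $(1-\lambda)T^nR=T^n(I-T)R-T^n$, we have
\begin{equation}\label{eq:converse}
|1-\lambda|\,\|R\|\le K+nK|1-\lambda|+\|T^n(I-T)\|\,\|R\|.
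\end{equation}
This gives the known fact that decay at the rate $n^{-1/\alpha}$, $\alpha\ge1$, forces $\|R(e^{i\theta},T)\|=O(|\theta|^{-\alpha})$. In particular, (A1) and (A2) imply that the resolvent grows at most quadratically. By Dungey's characterisation of the rate $n^{-1/2}$ \cite{Dun08}, they also imply that $T=(1-\beta)I+\beta S$ for some $\beta\in(0,1)$ and some power-bounded operator $S$.
\item If only (A1) holds, then $\sigma(T)\cap\TT$ is closed under taking integer powers \cite{Lot68}. Being a closed set, it either equals $\TT$ or consists of $d$-th roots of unity for some $d\in\NN$. Applying Theorem~\ref{thm:univ} to $T^d$, we see that \emph{every} positive power-bounded operator either has the whole unit circle in its spectrum or satisfies $\|T^{n+d}-T^n\|=O(n^{-1/2})$ for some $d\in\NN$.
\item The rate is attained by the mean of the identity and the shift on $\ell^p(\ZZ)$. The lattice structure is essential. Indeed, consider the $\ell^\infty$-sum of countably many copies of the $2\times2$ matrices, and multiply the off-diagonal entries of the $j$-th matrix by $\lambda_j$ and $\overline{\lambda_j}$, where $|\lambda_j|<1$ and $\lambda_j\to1$. This is a completely positive contraction satisfying (A2), and its rate can be made arbitrarily slow.
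\end{enumerate}
\end{rem}

The proof has two ingredients. The first reduces the problem to a qualitative statement at each time scale, and it does not involve positivity. For $k\in\NN$ let
$$C_k=\frac1k\sum_{l=0}^{k-1}T^l,\qquad B_k=(I-T^k)C_k=k(I-T)C_k^2.$$

\begin{prp}\label{prp:scales}
Let $T$ be a power-bounded operator on a Banach space, and let $\tau:\NN\to[1,\infty)$ be non-decreasing with $\tau(2k)\ge2\tau(k)$ for all $k\in\NN$. Suppose that for every $\eps>0$ there exists $\Lambda>0$ such that
\begin{equation}\label{eq:band}
\|T^nB_k\|\le\eps,\quad k\in\NN,\;n\ge\Lambda\tau(k).
\end{equation}
Then there exists $\Lambda>0$ such that $\|T^n(I-T)\|\le2^{-j}$ whenever $j\ge0$ and $n\ge\Lambda\tau(2^j)$.
\end{prp}

\begin{proof}
Let $K=\sup_{n\ge0}\|T^n\|$. For $l,n\ge0$ let $t_l=\lfloor\tau(2^l)\rfloor$, so that $t_{l+1}\ge2t_l$, and let
$$f_l(n)=\sup\big\{\|T^r(I-T^s)\|:r\ge n,\;0\le s\le2^l\big\}.$$
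The identity $2(I-T^s)=(I-T^{2s})+(I-T^s)^2$, which also underlies Marchaud's inequality in approximation theory, gives
\begin{equation}\label{eq:double}
f_l(n')\le\tfrac12f_{l+1}(n')+\tfrac12f_l(n)^2,\quad n'\ge2n.
\end{equation}
Let $l>d\ge1$. Using \eqref{eq:double} $d$ times we find that
$$f_{l-d}(2n)\le2^{1-d}K+f_{l-1}(n)^2.$$
If $k=2^{l-d-1}$, then $C_k^2$ is a convex combination of powers $T^s$ with $s\le2^{l-d}$. Moreover,
$$I-T^s=\frac1k\sum_{j=0}^{s-1}T^jB_k+(I-T^s)(I-C_k^2),\quad s\ge1,$$
and hence
\begin{equation}\label{eq:induct}
f_l(2n)\le2^{d+1}\sup_{r\ge2n}\|T^rB_k\|+2^{2-d}K^2+2Kf_{l-1}(n)^2.
\end{equation}
Let $\eps_0=1/(6K)$ and fix $d$ such that $2^{2-d}K^2\le\eps_0/3$. Choose $\Lambda\in\NN$ so large that \eqref{eq:band} holds with $\eps=2^{-d-1}\eps_0/3$ and that $f_l(\Lambda t_l)\le\eps_0$ for $l\le d$. The latter is possible by the case $k=1$ of \eqref{eq:band}. Taking $n=\Lambda t_{l-1}$ in \eqref{eq:induct}, we see by induction that $f_l(\Lambda t_l)\le\eps_0$ for all $l\ge0$.

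Now let $g_j=\sup_{l\ge0}f_l(\Lambda t_{l+j})$. Then $g_0\le1/6$, and $g_{j+1}\le\frac12g_j(1+g_j)$ by \eqref{eq:double}. It follows first that $g_j\le(3/4)^j/6$, and then that
$$2^jg_j\le g_0\prod_{l=0}^\infty(1+g_l)\le\frac{e^{2/3}}6<1.$$
Since $\|T^n(I-T)\|\le g_j$ for $n\ge\Lambda t_j$, the result follows.
\end{proof}

The second ingredient relies on two standard facts about Banach lattices; see \cite[Sections~1.b and~1.d]{LT79}. A continuous function which is positively homogeneous of degree one on a polyhedral cone in $\RR^n$ can be applied to any $n$ real vectors satisfying the inequalities which define the cone, and inequalities between such functions carry over to the vectors. Moreover, the ideal generated by a positive vector is lattice isomorphic to the space of continuous functions on a compact set, and in this representation the functions just described act pointwise. If a positive operator $S$ maps one such ideal into another, then at each point of the second compact set we have $Sf=\int f\,\dd\pi$ for a finite positive measure $\pi$ on the first. To prove an inequality involving $S$ we may therefore assume that the vectors are functions and that $S$ is integration against $\pi$.

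Suppose that (A1) holds. Fix a positive vector $x$ with $\|x\|\le1$ and integers $m\ge2$, $d\ge1$ and $k\ge md$. Let
$$L=mk,\qquad N=mL,\qquad\kappa=\frac{k}{8md},$$
and consider the two orbits
\begin{equation}\label{eq:ya}
y_j=T^{N+j}C_k^2x,\qquad a_j=\frac1L\sum_{|l|\le N}e^{-|l|/L}\,T^{N+j+l}x,\qquad j\ge0.
\end{equation}
Note that $\|y_j\|\le K$ and $\|a_j\|\le3K$. The coefficients of $T^{N+j+l}x$ in $y_j$ and in $y_{j+d}$ vanish unless $0\le l\le2L$. They are at most $1/k$, and they differ by at most $d/k^2$. The corresponding coefficients in $a_j$ are at least $1/(8L)$. Hence
\begin{equation}\label{eq:order}
0\le y_j,\,y_{j+d}\le8m\,a_j\qquad\text{and}\qquad\kappa|y_{j+d}-y_j|\le a_j.
\end{equation}
In particular, we may define
\begin{equation}\label{eq:z}
z_j=a_j\exp(i\kappa y_j/a_j),\quad j\ge0.
\end{equation}
Here and below, homogeneous expressions are taken to be zero where $a_j$ vanishes. An oscillation of $(y_j)$ on the time scale $k$ becomes an oscillation of $(z_j)$ on the time scale $md$. The next lemma makes this precise. For a sequence $q=(q_j)_{j\ge0}$ in $X$ we write
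$$D_j^r(q)=T^rq_j-q_{j+r},\quad j,r\ge0.$$

\begin{lem}\label{lem:phase}
Let $t\ge d$ be an integer. Suppose there exist real vectors $q_j,e_j\in X$ such that $\|q_j\|\le Q$, $\|e_j\|\le m^{-2}$ and
\begin{equation}\label{eq:hyp}
|z_{j+t+d}-z_{j+t}|\le D_j^t(q)+D_j^{t+d}(q)+e_j,\quad j\ge0.
\end{equation}
Then, with an implied constant depending only on $K$,
$$\|T^{N+t+n}B_kx\|\lesssim\frac1m+\frac{mQt}n,\quad n\ge1.$$
\end{lem}

\begin{proof}
Let $a,a'>0$ and $y,y'\ge0$ be numbers with $\kappa|y'-y|\le a$. Then
\begin{align*}
\frac\kappa2|y'-y|&\le a\big|e^{i\kappa y'/a}-e^{i\kappa y/a}\big|\\
&\le\big|a'e^{i\kappa y'/a'}-ae^{i\kappa y/a}\big|+\Big(1+\frac{\kappa y'}a\Big)|a'-a|.
\end{align*}
A comparison of coefficients in \eqref{eq:ya} shows that $|a_{j+d}-a_j|\le2da_j/L+b_j$. Here $b_j\ge0$ collects the $2d$ terms at the ends of the range of summation, so that $\|b_j\|\lesssim de^{-m}/L$. Using \eqref{eq:order} we obtain
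$$\frac\kappa2|y_{j+d}-y_j|\le|z_{j+d}-z_j|+|a_{j+d}-a_j|+\frac{2\kappa d}Ly_{j+d}+8m\kappa b_j.$$
Since $d/L\le m^{-2}$ and $\kappa d/L=m^{-2}/8$, each of the last three terms has norm $\lesssim m^{-2}$. We multiply by $16m$ and use \eqref{eq:hyp}, which gives
$$\frac kd|y_{j+t+d}-y_{j+t}|\le16m\big(D_j^t(q)+D_j^{t+d}(q)\big)+e_j',\qquad\|e_j'\|\lesssim\frac1m.$$
Now apply $T^{n-j}$ and average over $0\le j<n$. By positivity the resulting left-hand side dominates $\frac kd|y_{n+t+d}-y_{n+t}|=|T^{N+t+n}C_dB_kx|$. On the right-hand side let $r\in\{t,t+d\}$ and $p_j=T^{n+r-j}q_j$. Then
$$\sum_{j=0}^{n-1}T^{n-j}D_j^r(q)=\sum_{j=0}^{n-1}(p_j-p_{j+r})=\sum_{j=0}^{r-1}(p_j-p_{n+j}),$$
and this vector has norm at most $4tKQ$. Thus the required estimate holds with $C_dB_k$ in place of $B_k$. Finally, $(I-T)B_k=(I-T^k)^2/k$, so $\|(I-C_d)B_k\|\lesssim d/k\le1/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
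Let $k\ge m\ge2$ and $d=1$, and set $q_j=\kappa^2y_j^2/a_j$. By \eqref{eq:order} we have $\|q_j\|\le8m\kappa^2K\lesssim k^2/m$. We claim that
\begin{equation}\label{eq:jensen}
|T^rz_j-z_{j+r}|\le D_j^r(q),\quad j,r\ge0.
\end{equation}
We may assume that $T^r$ is integration against a measure $\pi$ and that $a_{j+r}>0$. Consider the probability measure $\dd\nu=a_j\,\dd\pi/a_{j+r}$ and the function $h=y_j/a_j$, whose mean with respect to $\nu$ is $\bar h=y_{j+r}/a_{j+r}$. Then
\begin{align*}
|T^rz_j-z_{j+r}|&=a_{j+r}\bigg|\int\big(e^{i\kappa(h-\bar h)}-1-i\kappa(h-\bar h)\big)\,\dd\nu\bigg|\\
&\le\kappa^2a_{j+r}\int(h-\bar h)^2\,\dd\nu=D_j^r(q),
\end{align*}
which proves \eqref{eq:jensen}.

It follows that \eqref{eq:hyp} holds for any $t\ge1$ with $e_j=|T^t(I-T)z_j|$. Since $\|z_j\|\le3K$, the Katznelson--Tzafriri theorem allows us to choose $t$, depending only on $m$ and $T$, in such a way that $\|e_j\|\le m^{-2}$. Every vector in the unit ball is a combination, with unimodular coefficients, of four positive vectors in the unit ball. Lemma~\ref{lem:phase} therefore gives
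$$\|T^{m^2k+t+n}B_k\|\lesssim\frac1m+\frac{tk^2}n,\quad k\ge m,\;n\ge1.$$
Given $\eps>0$, we choose first $m$ and then $\Lambda$ large. This yields \eqref{eq:band} with $\tau(k)=k^2$ for all $k\ge m$. The finitely many remaining values of $k$ are covered by the Katznelson--Tzafriri theorem. The result now follows from Proposition~\ref{prp:scales}.
\end{proof}

\section{Reflexive Lebesgue spaces}\label{sec:Lp}

In this section $X=L^p(\Omega,\mu)$, where $1<p<\infty$ and $\mu$ is $\sigma$-finite. We treat discrete and continuous time together. Let $\GG$ be $\ZZ$ or $\RR$, with counting measure or Lebesgue measure, and let $S=(S(t))_{t\in\GG_+}$ be a semigroup on $X$. If $\GG=\RR$ all semigroups are assumed to be strongly continuous, and $A$ denotes the generator of $S$. We call $S$ \emph{dominated} if there exists a positive semigroup $(T(t))_{t\in\GG_+}$ such that
$$K=\sup_{t\in\GG_+}\|T(t)\|<\infty\quad\text{and}\quad|S(t)x|\le T(t)|x|,\quad x\in X,\;t\in\GG_+.$$
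Every bounded positive semigroup is dominated. The next theorem shows that such semigroups obey the Hilbert space estimates of \cite{BCT16,BT10,Sei16}.

\begin{thm}\label{thm:Lp}
Let $1<p<\infty$, $\alpha\ge1$ and $\beta>0$, and let $S$ be a dominated semigroup on $L^p(\Omega,\mu)$.
\begin{enumerate}
\item[\textup{(a)}] If $\GG=\ZZ$ and $\|R(e^{i\theta},S(1))\|\lesssim|\theta|^{-\alpha}$ for $0<|\theta|\le\pi$, then
$$\|S(n)-S(n+1)\|=O\big(n^{-1/\alpha}\big),\quad n\to\infty.$$
\item[\textup{(b)}] If $\GG=\RR$, then the following hold as $t\to\infty$.
\begin{enumerate}
\item[\textup{(i)}] If $\|R(is,A)\|\lesssim1+|s|^{-\alpha}$ for $s\ne0$, then
$$\|S(t)AR(1,A)\|=O\big(t^{-1/\alpha}\big).$$
\item[\textup{(ii)}] If $\|R(is,A)\|\lesssim1+|s|^\beta$ for $s\in\RR$, then
$$\|S(t)R(1,A)\|=O\big(t^{-1/\beta}\big).$$
\item[\textup{(iii)}] If $\|R(is,A)\|\lesssim|s|^{-\alpha}+|s|^\beta$ for $s\ne0$, then
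$$\|S(t)AR(1,A)^2\|=O\big(t^{-1/\max\{\alpha,\beta\}}\big).$$
\end{enumerate}
\end{enumerate}
\end{thm}

The proof moves a resolvent estimate from $L^p$ to a weighted $L^2$-space, applies Plancherel's theorem there and moves the result back. Changes of density were used in a similar way by Weis \cite{Wei95} and by Goersmeyer and Weis \cite{GW99} in their work on growth bounds and norm continuity. Here the density depends on the time at which the semigroup is estimated, so we need uniform constants. The following lemma is known, and we include the short proof by Rubio de Francia's iteration.

\begin{lem}\label{lem:density}
Let $P$ be a positive contraction on $L^p(\Omega,\mu)$. Then there exists a strictly positive $u\in L^p(\Omega,\mu)$ such that $Pu\le Cu$ and $P'u^{p-1}\le Cu^{p-1}$, where $C$ depends only on $p$.
\end{lem}

\begin{proof}
Suppose that $p\ge2$. The map $\Phi(v)=Pv+(P'v^{p-1})^{1/(p-1)}$ on the positive cone of $L^p$ is monotone and positively homogeneous. It is subadditive by Minkowski's inequality, and $\|\Phi(v)\|\le2\|v\|$. If $v$ is strictly positive, then $u=\sum_{n\ge0}4^{-n}\Phi^n(v)$ satisfies $\Phi(u)\le4u$, as required. For $p<2$ apply the same argument to $P'$.
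\end{proof}

Write $R_\theta=R(e^{i\theta},S(1))$ if $\GG=\ZZ$ and $R_\theta=R(i\theta,A)$ if $\GG=\RR$, and put $S(t)=0$ for $t<0$. For a finite measure $\psi$ on $\GG$ let
$$\widehat\psi(\theta)=\int_\GG e^{i\theta r}\,\dd\psi(r),\qquad S_\psi(t)x=\int_\GG S(t+r)x\,\dd\psi(r).$$

\begin{prp}\label{prp:filter}
Let $S$ be dominated and let $\gamma=\min\{p-1,(p-1)^{-1}\}$. Suppose that $\|\psi\|\le1$, that $\int|r|\,\dd|\psi|(r)\le M$ and that $\|R_\theta\|\le M$ for $\theta\in\supp\widehat\psi$. Then
$$\|S_\psi(t)\|\lesssim(M/t)^\gamma,\quad t\ge1,$$
with an implied constant depending only on $p$ and $K$.
\end{prp}

\begin{proof}
We may assume that $M\le t$. Consider the operators
$$F(\theta)=\frac1t\int_{\GG_+}e^{-r/t-i\theta r}S(r)\,\dd r,\qquad P=\frac1t\int_{\GG_+}e^{-r/t}T(r)\,\dd r,$$
the integrals being understood in the strong sense. Then $\|P\|\le2K$ and $|F(\theta)x|\le P|x|$. The resolvent identity and the boundedness of $S$ show that $\|F(\theta)\|\lesssim M/t$ for $\theta\in\supp\widehat\psi$.

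Choose $u$ as in Lemma~\ref{lem:density} for $P/(2K)$, let $\dd\nu=u^p\,\dd\mu$, and transfer all operators to $L^p(\nu)$ by means of the isometry $x\mapsto x/u$. Then $P1\lesssim1$ and $P'1\lesssim1$, so the operators $F(\theta)$ are uniformly bounded on $L^\infty(\nu)$ and on $L^1(\nu)$. Let $p_0$ be the smaller of $p$ and its conjugate exponent. By the Riesz--Thorin theorem,
\begin{equation}\label{eq:L2}
\|F(\theta)\|_{\B(L^2(\nu))}\lesssim(M/t)^{p_0/2},\quad\theta\in\supp\widehat\psi.
\end{equation}
Define operators $G_0$ and $G$ on $L^p(\GG;L^p(\nu))=L^p(\GG\times\Omega)$ by
\begin{align*}
(G_0f)(s)&=\frac1t\int_{\GG_+}e^{-r/t}S(r)f(s-r)\,\dd r,\\
(Gf)(s)&=\int_\GG(G_0f)(s+r)\,\dd\psi(r).
\end{align*}
Domination gives $|(G_0f)(s)|\le\|f\|_\infty P1$ and $\|G_0f\|_1\le\int_\GG\|P|f(s)|\|_{L^1(\nu)}\,\dd s$. Hence $G$ has norm $\lesssim1$ with respect to the norms of $L^\infty(\GG\times\Omega)$ and $L^1(\GG\times\Omega)$. In particular it extends to $L^2(\GG;L^2(\nu))$, where it is the Fourier multiplier with symbol $\widehat\psi F$. By \eqref{eq:L2} and Plancherel's theorem its norm on this space is $\lesssim(M/t)^{p_0/2}$. Interpolating between the exponent $2$ and one of the exponents $1$ and $\infty$, we obtain
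$$\|G\|_{\B(L^p(\GG\times\Omega))}\lesssim(M/t)^{p_0-1}=(M/t)^\gamma.$$

Now let $\|x\|\le1$ and $f(s)=e^{-s/t}S(s)x$. Then $\|f\|_p\lesssim t^{1/p}$, so there exists $s\in[t/2,t]\cap\GG$ such that $\|(Gf)(s)\|\lesssim(M/t)^\gamma$. For $r\ge0$ we have $(G_0f)(r)=w(r)S(r)x$, where $w(r)=t^{-1}re^{-r/t}$ if $\GG=\RR$ and $w(r)=t^{-1}(r+1)e^{-r/t}$ if $\GG=\ZZ$. The function $w$ has Lipschitz constant $\lesssim1/t$ on $\GG_+$, and $w(s)\gtrsim1$. The moment condition on $\psi$ therefore gives
$$\|(Gf)(s)-w(s)S_\psi(s)x\|\lesssim M/t,$$
and hence $\|S_\psi(s)x\|\lesssim(M/t)^\gamma$. Finally,
$$\|S_\psi(t)-S(t-s)S_\psi(s)\|\le K|\psi|\big(\{r<-t/2\}\big)\lesssim M/t,$$
and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
We first improve the exponent in Proposition~\ref{prp:filter}. Say that a measure $\psi$ has \emph{scale} $L\ge1$ if $\int(1+|r|/L)^q\,\dd|\psi|(r)\le C_q$ for all $q>0$, where the constants $C_q$ are common to all the measures considered. Suppose that $\psi$ and $\chi$ have scale $L\le M$, that $\widehat\chi=1$ on $\supp\widehat\psi$ and that $\|R_\theta\|\le M$ on $\supp\widehat\chi$. We claim that, for each $q>0$,
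\begin{equation}\label{eq:power}
\|S_\psi(t)\|\lesssim\min\{1,(M/t)^q\},\quad t\ge1.
\end{equation}
Fix an integer $l\ge q/\gamma$. We may assume that $t\ge l+1$, and we write $t=t_0+\dots+t_l$ with $t_j\in\GG$ and $1\le t_j\asymp t$. The measure $\psi$ is equal to its convolution with $l$ copies of $\chi$. Hence the difference between $S_\psi(t)$ and $S_\psi(t_0)S_\chi(t_1)\cdots S_\chi(t_l)$ comes only from those $(r_0,\dots,r_l)$ for which some $r_j<-t_j$, and it has norm $\lesssim(L/t)^q$. Applying Proposition~\ref{prp:filter} to each factor $S_\chi(t_j)$ proves \eqref{eq:power}.

In each of the four cases the operator to be estimated is $S_\omega(t)$ for an exponentially decaying measure $\omega$ on $\GG_+$. The function $\widehat\omega(\theta)$ is, respectively,
$$1-e^{i\theta},\qquad\frac{i\theta}{1-i\theta},\qquad\frac1{1-i\theta},\qquad\frac{i\theta}{(1-i\theta)^2}.$$
Fix a smooth function $\phi$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Define $\psi_j$ and $\chi_j$ by
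\begin{align*}
\widehat\psi_j(\theta)&=2^{|j|}\widehat\omega(\theta)\big(\phi(2^j\theta)-\phi(2^{j+1}\theta)\big),\\
\widehat\chi_j(\theta)&=\phi(2^{j-1}\theta)-\phi(2^{j+2}\theta),
\end{align*}
where $|\theta|\le\pi$ if $\GG=\ZZ$. We use the indices $j\ge1$ in (a) and (b)(i), the indices $j\le-1$ in (b)(ii), and both in (b)(iii). Since $\widehat\omega$ vanishes at zero or at infinity as appropriate, rescaling shows that these measures have scale $\max\{2^j,1\}$. Thus \eqref{eq:power} holds for $\psi_j$ with $M\asymp2^{\alpha j}$ if $j\ge1$ and with $M\asymp2^{\beta|j|}$ if $j\le-1$.

The transform of the remainder $\omega-\sum_j2^{-|j|}\psi_j$ is the product of $\widehat\omega(\theta)$ with $1-\phi(2\theta)$, with $\phi(\theta)$ or with $\phi(\theta)-\phi(2\theta)$. By \eqref{eq:power} with a fixed $M$, this remainder contributes $O(t^{-q})$ for every $q>0$. Finally, for $q>1/\alpha$ we have
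$$\sum_{j=1}^\infty2^{-j}\min\big\{1,(2^{\alpha j}/t)^q\big\}\lesssim t^{-1/\alpha},$$
and similarly with $\beta$ in place of $\alpha$. This proves all four statements.
\end{proof}

\begin{rem}
By \eqref{eq:converse}, the conclusion of Theorem~\ref{thm:Lp}(a) is equivalent to its hypothesis. Taking $\psi$ to be the point mass at zero in Proposition~\ref{prp:filter} gives a form of the Gearhart--Pr\"uss theorem: a dominated $C_0$-semigroup on $L^p$, $1<p<\infty$, is exponentially stable if its resolvent is bounded on $i\RR$.
\end{rem}

\section{The endpoint spaces}\label{sec:L1}

We now consider the cases $p=1$ and $p=\infty$, under the additional assumption that
\begin{equation}\tag{A3}
\|R(e^{i\theta},T)\|\lesssim|\theta|^{-\alpha},\quad0<|\theta|\le\pi,
\end{equation}
for some $\alpha\in[1,2]$.

\begin{thm}\label{thm:L1}
Let $X$ be an $L^1$-space, an $L^\infty$-space or the space of continuous functions on a compact set. If $T\in\B(X)$ satisfies \textup{(A1)--(A3)}, then
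$$\|T^n(I-T)\|=O\bigg(\frac{(\log n)^{1/\alpha-1/2}}{n^{1/\alpha}}\bigg),\quad n\to\infty.$$
\end{thm}

\begin{rem}
For $\alpha=1$ the logarithm can be omitted on any Banach space, by the characterisation of Ritt operators in \cite{Lyu99,NZ99}. For $1<\alpha<2$ the estimate is optimal, as we show in Section~\ref{sec:opt}.
\end{rem}

On $L^1$ we can still pass to a weighted $L^2$-space, but we cannot return by interpolation. The first step is contained in the following lemma. For $0\le u\in L^1(\Omega,\mu)$, let $H_u$ be the Hilbert space of functions $f$ which vanish on $\{u=0\}$ and satisfy $\|f\|_{H_u}^2=\int|f|^2u^{-1}\,\dd\mu<\infty$. Note that $H_u\subset L^1(\Omega,\mu)$.

\begin{lem}\label{lem:hilbert}
Suppose that $T$ satisfies \textup{(A1)--(A3)} on $L^1(\Omega,\mu)$, and let $\eta>0$. Then there exists $\Lambda\ge1$ with the following property. If $d,t\in\NN$ satisfy $t\ge\Lambda d^\alpha$, and if $0\le u\in L^1(\Omega,\mu)$ satisfies $Tu\le e^{1/t}u$, then
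$$\|T^t(I-T^d)\|_{\B(H_u)}\le\eta.$$
\end{lem}

\begin{proof}
Let $S=e^{-2/t}T$. The map $f\mapsto f/u$ identifies $L^1(\{u>0\},\mu)$ with $L^1(u\,\dd\mu)$ and $H_u$ with $L^2(u\,\dd\mu)$. Under this identification, $S^n$ has norm at most $K$ on $L^1(u\,\dd\mu)$ and at most $e^{-n/t}$ on $L^\infty(u\,\dd\mu)$. The operator $R(e^{i\theta},S)$ is given by a Neumann series. Its norm is $\lesssim t$ on the second space and, by (A3) and the resolvent identity, $\lesssim|\theta|^{-\alpha}$ on the first. By interpolation,
$$\|S^n\|_{\B(H_u)}\le K^{1/2},\qquad\|R(e^{i\theta},S)\|_{\B(H_u)}\lesssim\big(t|\theta|^{-\alpha}\big)^{1/2}.$$
Let $L=d^{1/2}t^{1/(2\alpha)}$, so that $d\le L\le t$. With $\phi$ as in the proof of Theorem~\ref{thm:Lp}, define measures $\chi$ and $\psi$ on $\ZZ$ by $\widehat\chi(\theta)=\phi(L\theta)$ and $\widehat\psi=1-\widehat\chi$. Both have scale $L$, and $\chi$ differs from its translate by $d$ by $\lesssim d/L$ in norm. We have
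$$S^t-S^{t+d}=S_\psi(t)-S_\psi(t+d)+S_\chi(t)-S_\chi(t+d).$$
Proposition~\ref{prp:filter}, applied with $p=2$ and $M\asymp(tL^\alpha)^{1/2}$, therefore gives
$$\|S^t-S^{t+d}\|_{\B(H_u)}\lesssim\Big(\frac{L^\alpha}t\Big)^{1/2}+\frac dL\lesssim\Lambda^{-1/4}.$$
Since $T^t(I-T^d)$ differs from $e^2(S^t-S^{t+d})$ by an operator of norm $\lesssim d/t\le1/\Lambda$, it suffices to take $\Lambda$ large.
\end{proof}

We return from $H_u$ to $L^1$ by taking square roots of an orbit. The resulting error is measured by a relative entropy, whose total size is logarithmic. The logarithm in Theorem~\ref{thm:L1} comes from balancing this entropy against the variance which appeared in \eqref{eq:jensen}.

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
In the last two cases the dual of $X$ is an $L^1$-space, so by passing to $T'$ we may assume that $X=L^1(\Omega,\mu)$. We verify \eqref{eq:band} for
$$\tau(k)=k^\alpha(1+\log k)^{1-\alpha/2}.$$
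Fix $m\ge2$. Let $\eta\in(0,1)$ be a number to be chosen in terms of $m$ and $K$, and let $\Lambda\ge1/\eta$ be as in Lemma~\ref{lem:hilbert}. For large $k$ set
$$d=\big\lceil k(\log k)^{-1/2}\big\rceil,\qquad t=\lceil\Lambda d^\alpha\rceil,$$
so that $k\ge md$ and $d\le\eta t$. Given a positive vector $x$ with $\|x\|\le1$, define $y_j$, $a_j$ and $z_j$ by \eqref{eq:ya} and \eqref{eq:z}, and let
$$u_j=\frac1t\sum_{l=0}^\infty e^{-|l-j|/t}a_l,\quad j\ge0.$$
Then $\|u_j\|\le9K$ and
\begin{equation}\label{eq:u}
a_j\le tu_j,\qquad Tu_j\le u_{j+1},\qquad e^{-1/t}u_j\le u_{j+1}\le e^{1/t}u_j.
\end{equation}
Consider the functions
$$\zeta_j=a_j^{1/2}e^{i\kappa y_j/a_j},\qquad Z_j=u_j^{1/2}\zeta_j,\qquad q_j=\kappa^2\frac{y_j^2}{a_j}+a_j\log\frac{a_j}{u_j}.$$
Since $-u_j\le a_j\log(a_j/u_j)\le a_j\log t$, we have
\begin{equation}\label{eq:qbound}
\|q_j\|\lesssim(k/d)^2+1+\log t.
\end{equation}

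The analogue of \eqref{eq:jensen} is the inequality
\begin{equation}\label{eq:entropy}
|T^rZ_j-Z_{j+r}|^2\le2u_{j+r}D_j^r(q),\quad j,r\ge0.
\end{equation}
To prove it, we again take $T^r$ to be integration against $\pi$, assume that $a_{j+r}>0$ and define $\nu$, $h$ and $\bar h$ as in the proof of \eqref{eq:jensen}. The function $w=u_ja_{j+r}/(a_ju_{j+r})$ satisfies $\int w\,\dd\nu\le1$, because $T^ru_j\le u_{j+r}$. By the Cauchy--Schwarz inequality,
\begin{align*}
|T^rZ_j-Z_{j+r}|^2&=a_{j+r}u_{j+r}\bigg|\int\big(w^{1/2}e^{i\kappa(h-\bar h)}-1\big)\,\dd\nu\bigg|^2\\
&\le2a_{j+r}u_{j+r}\int\big((w^{1/2}-1)^2+\kappa^2(h-\bar h)^2\big)\,\dd\nu.
\end{align*}
Now $(w^{1/2}-1)^2\le w-1-\log w$ and
$$a_{j+r}\int\big(\kappa^2(h-\bar h)^2-\log w\big)\,\dd\nu=D_j^r(q),$$
so \eqref{eq:entropy} follows.

We apply \eqref{eq:entropy} with $r=t$ and $r=t+d$. By \eqref{eq:u} the functions $u_j$, $u_{j+t}$ and $u_{j+t+d}$ are pointwise comparable, and the ratio of the last two differs from $1$ by $\lesssim\eta$. Hence
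$$|\zeta_{j+t+d}-\zeta_{j+t}|^2\lesssim\frac{|T^t(I-T^d)Z_j|^2}{u_j}+\eta^2a_{j+t+d}+D_j^t(q)+D_j^{t+d}(q).$$
Lemma~\ref{lem:hilbert} applies to $u=u_j$, and $\|Z_j\|_{H_{u_j}}^2=\|a_j\|$. The first two terms on the right-hand side therefore have $L^1$-norm $\lesssim\eta^2$. Since $z_j=|\zeta_j|\zeta_j$, we also have
$$|z_{j+t+d}-z_{j+t}|\le\eta(a_{j+t}+a_{j+t+d})+\eta^{-1}|\zeta_{j+t+d}-\zeta_{j+t}|^2.$$
It follows that \eqref{eq:hyp} holds with $q$ replaced by $C\eta^{-1}q$, where $C$ is an absolute constant, and with $\|e_j\|\lesssim\eta$. We now choose $\eta$ so that $\|e_j\|\le m^{-2}$.

By \eqref{eq:qbound} and the choice of $d$, both $t\sup_j\|q_j\|$ and $N+t$ are $O(\tau(k))$ as $k\to\infty$. Thus Lemma~\ref{lem:phase} provides a constant $c_m$, independent of $k$, such that
$$\|T^nB_k\|\lesssim\frac1m,\quad n\ge c_m\tau(k),$$
for all sufficiently large $k$. The implied constant depends only on $K$. The finitely many remaining values of $k$ are covered by the Katznelson--Tzafriri theorem, so \eqref{eq:band} holds. Since $\tau(k)\asymp n$ when $k\asymp n^{1/\alpha}(\log n)^{1/2-1/\alpha}$, Proposition~\ref{prp:scales} completes the proof.
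\end{proof}

\section{Optimality}\label{sec:opt}

In this section we show that the power of the logarithm in Theorem~\ref{thm:L1} cannot be improved, in either discrete or continuous time.

\begin{thm}\label{thm:opt}
Let $1<\alpha<2$ and let $p=1$ or $p=\infty$. There exists $A\in\B(\ell^p)$ generating a positive contraction semigroup such that $\sigma(A)\cap i\RR=\{0\}$, $\|R(is,A)\|=O(|s|^{-\alpha})$ as $s\to0$, and
\begin{equation}\label{eq:lower}
\limsup_{t\to\infty}\frac{t^{1/\alpha}\|Ae^{tA}\|}{(\log t)^{1/\alpha-1/2}}>0.
\end{equation}
The operator $T=e^A$ satisfies \textup{(A1)--(A3)}, and the analogue of \eqref{eq:lower} holds for $\|T^n(I-T)\|$.
\end{thm}

The example is a direct sum of Markov chains, each of which describes a point drifting round a circle of length $N$. At random times the chain picks a random displacement and records it, and it then tosses an unrecorded coin to decide whether to make the displacement. Each non-zero frequency is damped after a few tosses, which keeps the resolvent small. However, about $\log N$ tosses are needed to spread the point over the circle. This count of random subset sums goes back to Erd\H{o}s and R\'enyi \cite{ER65}.

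\begin{proof}
By duality it suffices to consider $p=1$. For $\lambda>0$ let $p_\lambda$ be the Poisson distribution on $\ZZ$ with mean $\lambda$, and let
$$g_\lambda(j)=p_\lambda(j-1)-p_\lambda(j)=p_\lambda(j)\frac{j-\lambda}\lambda,\quad j\in\ZZ.$$
Since $p_\lambda$ has variance $\lambda$, we have
\begin{equation}\label{eq:poisson}
\|g_\lambda\|_1\le\lambda^{-1/2},\qquad\sum_{|j-\lambda|>r}|g_\lambda(j)|\le\frac1r,\quad r>0.
\end{equation}
By the central limit theorem, $\|g_\lambda\|_1\asymp\lambda^{-1/2}$ as $\lambda\to\infty$.

For a large integer $N$ set
$$\rho=N^{-3/(4\alpha-4)},\quad\gamma=\rho^\alpha,\quad\delta=\rho^{2-\alpha},\quad J=\frac{\log N}{30},\quad t_N=\frac J\gamma.$$
Then $\rho=\gamma N^{3/4}$ and $\delta=\gamma N^{3/2}$. We take $N$ so large that $\gamma^\alpha\le1/t_N\le\gamma$ and $\delta\le1/6$. Let $W_N$ be the set of finite words in the alphabet $\ZZ_N=\ZZ/N\ZZ$. Define commuting positive contractions $U$ and $V$ on $\ell^1(W_N\times\ZZ_N)$ by
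$$(Uf)(w,j)=f(w,j-1),\qquad(Vf)(wa,j)=\frac{f(w,j)+f(w,j-a)}{2N},$$
where $wa$ is the word $w$ followed by the letter $a$, and $Vf$ vanishes at the empty word. Let
$$A_N=\delta(U-I)+\gamma(V-I)-t_N^{-1}I,$$
and let $A$ be the $\ell^1$-sum of the operators $A_N$ over all sufficiently large $N$. Then $\|A\|\le1$, and $A$ generates a positive contraction semigroup.

We first show that, uniformly in $N$,
\begin{equation}\label{eq:res}
\|R(is,A_N)\|\lesssim|s|^{-1}+|s|^{-\alpha},\quad s\ne0.
\end{equation}
Since $\|e^{rA_N}\|\le e^{-r/t_N}$ for $r\ge0$, the operator $R=R(is,A_N)$ exists and satisfies $\|R\|\le t_N\le\gamma^{-\alpha}$. This proves \eqref{eq:res} for $|s|\le2\gamma$.

Suppose next that $|s|\ge\rho$. We can write $A_N=c(P-I)$ with $P$ a contraction and $c\le3\delta$. Then $\|A_Ne^{rA_N}\|\le c\|g_{cr}\|_1\le(c/r)^{1/2}$ for $r>0$. The argument for \eqref{eq:converse} gives
$$|s|\,\|R\|\le1+r|s|+\|A_Ne^{rA_N}\|\,\|R\|.$$
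With $r=4c/s^2$ we find that $\|R\|\le2/|s|+24\delta/s^2$. Since $\delta\le|s|^{2-\alpha}$, we again obtain \eqref{eq:res}.

Suppose finally that $2\gamma<|s|<\rho$. The spectral projections of $U$ have norm one and commute with $V$. On the eigenspace of $U$ for the eigenvalue $e^{2\pi i\xi/N}$, where $\xi\in\ZZ_N$, we have
$$is-A_N=\lambda_\xi-\gamma V,\qquad\lambda_\xi=is+t_N^{-1}+\gamma+\delta\big(1-e^{2\pi i\xi/N}\big).$$
For $\xi=0$ the inverse has norm at most $1/\gamma$. For $\xi\ne0$ the restriction of $V$ has norm
$$\frac1N\sum_{a\in\ZZ_N}|\cos(\pi a\xi/N)|\le2^{-1/2}$$
by the Cauchy--Schwarz inequality. As $|\lambda_\xi|\ge\gamma$, the inverse then has norm at most $4/|\lambda_\xi|$. The points $\lambda_\xi$ are equally spaced on a circle of radius $\delta$, so the $l$-th smallest of their moduli is $\gtrsim(l-1)\delta/N$. Summing over $\xi$ gives
$$\|R\|\lesssim\frac1\gamma+\frac{N\log N}\delta\lesssim\frac1\gamma\le|s|^{-\alpha}.$$
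This completes the proof of \eqref{eq:res}.

We turn to the lower bound. Let $f$ be the unit vector at the empty word and the point $0$, let $\lambda=\delta t_N=JN^{3/2}$, and consider
$$v=(U-I)e^{\lambda(U-I)}e^{J(V-I)}f.$$
Let $l$ be a Poisson variable with mean $J$, and let $a_1,a_2,\dots$ be uniformly distributed on $\ZZ_N$, all of these being independent. Write $a_E=\sum_{j\in E}a_j$, and let $g$ be the image of $g_\lambda$ on $\ZZ_N$. Different words carry disjoint parts of $v$, so
\begin{equation}\label{eq:expect}
\|v\|=\mathbb E\,\bigg\|2^{-l}\sum_{E\subset\{1,\dots,l\}}g(\,\cdot-a_E)\bigg\|_{\ell^1(\ZZ_N)}.
\end{equation}
By \eqref{eq:poisson}, for large $N$ the interval $\{j:|j-\lambda|\le N^{4/5}\}$ carries at least three quarters of the mass of $|g_\lambda|$. If $E\ne E'$, then $a_E-a_{E'}$ is uniformly distributed. The translates of this interval by $a_E$ and $a_{E'}$ therefore meet in $\ZZ_N$ with probability $\lesssim N^{-1/5}$. We have $l\le2J$ with probability at least $1/2$, and in this case there are at most $16^J\le N^{1/10}$ pairs $(E,E')$. Thus for large $N$ all the translates are disjoint with probability at least $1/4$. On this event the norm in \eqref{eq:expect} is at least $\|g_\lambda\|_1/2$. Hence $\|v\|\gtrsim\lambda^{-1/2}$, and for large $N$
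$$\|A_Ne^{t_NA_N}\|\ge e^{-1}\delta\|v\|-3\gamma\gtrsim\rho J^{-1/2}=J^{1/\alpha-1/2}\,t_N^{-1/\alpha}.$$
Since $J\asymp\log t_N$, this proves \eqref{eq:lower}. In particular the semigroup is not exponentially stable, so \eqref{eq:res} gives $\sigma(A)\cap i\RR=\{0\}$.

Finally, the entire function $z\mapsto(e^{i\theta}-e^z)/(i\theta-z)$ has no zeros for $|z|\le2$ and $|\theta|\le\pi$. As $\|A\|\le1$, it follows that $e^{i\theta}-T$ is the product of $i\theta-A$ and a commuting operator whose inverse is bounded uniformly in $\theta$. This gives the statements about $T$.
\end{proof}

\section{Continuous time and the robot rendezvous problem}\label{sec:robots}

We first transfer the results of Sections~\ref{sec:univ}--\ref{sec:L1} to $C_0$-semigroups. The function $r_{p,\alpha}$ was defined in \eqref{eq:rate}.

\begin{thm}\label{thm:cts}
Let $(T(t))_{t\ge0}$ be a bounded positive $C_0$-semigroup with generator $A$ on a Banach lattice $X$, and suppose that $\|T(t)AR(1,A)\|\to0$ as $t\to\infty$.
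\begin{enumerate}
\item[\textup{(a)}] We have $\|T(t)AR(1,A)\|=O(t^{-1/2})$ as $t\to\infty$.
\item[\textup{(b)}] Let $X=L^p(\Omega,\mu)$, where $1\le p\le\infty$ and $\mu$ is $\sigma$-finite. If $\|R(is,A)\|=O(|s|^{-\alpha})$ as $s\to0$ for some $\alpha\in[1,2]$, then
$$\|T(t)AR(1,A)\|=O\big(r_{p,\alpha}(t)\big),\quad t\to\infty.$$
\end{enumerate}
\end{thm}

\begin{proof}
Let $K=\sup_{t\ge0}\|T(t)\|$ and $D=AR(1,A)$, and consider the operators
$$V_\theta=\int_0^1e^{-i\theta s}T(s)\,\dd s,\qquad W=\int_0^1sT(s)\,\dd s.$$
They map $X$ into the domain of $A$, and $AV_0=T(1)-I$ and $AW=T(1)-V_0$. Hence $T(1)-I$ and $I-V_0$ are products of $D$ with bounded operators, and
\begin{equation}\label{eq:D}
D=T(1)-I+D^2(I-A)W.
\end{equation}
In particular $\|T(n)(I-T(1))\|\to0$, so $T(1)$ satisfies (A1) and (A2).

Choose $n\in\NN$ such that $\|T(n)(I-V_\theta)\|\le1/2$ for all small $\theta$. For such $\theta\ne0$ the operator $R=R(e^{i\theta},T(1))$ satisfies $V_\theta R=e^{-i\theta}R(i\theta,A)$, and therefore
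$$\|R\|\le nK+\|T(n)R\|\le nK+\tfrac12\|R\|+K\|R(i\theta,A)\|.$$
Thus in case (b) the operator $T(1)$ also satisfies (A3).

Let $r(t)$ be the rate claimed in the statement, and let $f(t)=\sup_{s\ge t}\|T(s)D\|$. Theorems~\ref{thm:univ}, \ref{thm:Lp} and~\ref{thm:L1}, together with \eqref{eq:D}, show that $f(2t)\lesssim r(t)+f(t)^2$ for large $t$. Since $f(t)\to0$ and $r(2t)\asymp r(t)$, there exists $C>0$ such that
$$\frac{f(2t)}{r(2t)}\le C+\frac12\frac{f(t)}{r(t)}$$
for all large $t$. Hence $f(t)=O(r(t))$, as required.
\end{proof}

Now consider the system \eqref{eq:network}. We assume that the weights $a_{kj}\ge0$ are \emph{balanced}, in the sense that
$$\sum_{j\in\ZZ}a_{kj}=\sum_{j\in\ZZ}a_{jk}\le c,\quad k\in\ZZ,$$
for some $c>0$. The system then takes the form $\dot x=Ax$, where $A=c(P-I)$ and $P$ is doubly stochastic. In particular, $A$ generates a positive contraction semigroup on $\ell^p(\ZZ)$ for $1\le p\le\infty$, and $\|Ae^{tA}\|\to0$ by \eqref{eq:poisson}. The next result shows that a resolvent estimate on any one of these spaces gives the rate without logarithms on all the reflexive ones.

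\begin{thm}\label{thm:robots}
Let $1\le q\le\infty$ and $1\le\alpha\le2$. Suppose that the weights in \eqref{eq:network} are balanced and that $\|R(is,A)\|_{\B(\ell^q(\ZZ))}=O(|s|^{-\alpha})$ as $s\to0$. Let $X=\ell^p(\ZZ)$, where either $1<p<\infty$ or $p=q$.
\begin{enumerate}
\item[\textup{(a)}] For all $x(0)\in X$ we have $\|\dot x(t)\|=O(r_{p,\alpha}(t))$ as $t\to\infty$.
\item[\textup{(b)}] If $z\in\Ker(A)$ and $x(0)-z\in\Ran(A)$, then $\|x(t)-z\|=O(r_{p,\alpha}(t))$ as $t\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
For $\eps>0$ the operator $\eps R(\eps+is,A)$ is a contraction on $\ell^1(\ZZ)$ and on $\ell^\infty(\ZZ)$. By the resolvent identity its norm on $\ell^q(\ZZ)$ is $\lesssim\eps|s|^{-\alpha}$ for small $s\ne0$. By interpolation its norm on $X$ is at most $1/2$ when $\eps$ is a sufficiently small multiple of $|s|^\alpha$. A Neumann series then gives $\|R(is,A)\|_{\B(X)}\le1/\eps\lesssim|s|^{-\alpha}$. Since $A$ is bounded, Theorem~\ref{thm:cts} shows that $\|Ae^{tA}\|=O(r_{p,\alpha}(t))$, and both statements follow.
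\end{proof}

\begin{ex}
The modified rendezvous problem in \cite[Section~6]{PS17} is the system $\dot x_k=x_{k-1}+\alpha_kx_k$, $k\in\ZZ$, where $(\alpha_k)$ is a bounded sequence of complex numbers. Suppose that $\re\alpha_k\le-1-|\im\alpha_k|^\beta$ for all $k\in\ZZ$ and some $\beta\ge2$. It is shown there that the generator $A$ satisfies $\|R(is,A)\|\lesssim1+|s|^{-\beta}$, and that $\|Ae^{tA}\|=O((t^{-1}\log t)^{1/\beta})$ on $\ell^p(\ZZ)$. The semigroup need not be positive. However, $|e^{t\alpha_k}|\le e^{-t}$, so the Dyson--Phillips series shows that it is dominated by the semigroup of the original rendezvous problem. By Theorem~\ref{thm:Lp},
$$\|Ae^{tA}\|=O\big(t^{-1/\beta}\big),\quad t\to\infty,$$
for all $p\in(1,\infty)$. In \cite{PS17} this was obtained for $p=2$.
\end{ex}

\section{Conclusion}\label{sec:concl}

Theorem~\ref{thm:univ} shows that for positive operators the qualitative hypothesis of the Katznelson--Tzafriri theorem already implies the rate $n^{-1/2}$. Theorems~\ref{thm:Lp}, \ref{thm:L1} and~\ref{thm:opt} determine the optimal rate on $L^p$ for every $p\in[1,\infty]$ and every order $\alpha\in(1,2)$ of resolvent growth. Two questions are left open. For positive operators on a general Banach lattice and $1<\alpha<2$, the best exponent of the logarithm lies between $1/\alpha-1/2$ and $1/\alpha$, by Theorem~\ref{thm:opt} and \eqref{eq:known}. We do not know its value, since Lemma~\ref{lem:hilbert} has no evident counterpart in that generality. We also do not know whether the rate in Theorem~\ref{thm:opt} is attained by a spatially invariant system, that is, by \eqref{eq:network} with weights depending only on $k-j$.

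\end{document}
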